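\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{{\mathbf{k}}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}
\newcommand{\ot}{\otimes}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ch}{\operatorname{char}}

\title{Schmidt rank and singularities: the dependence on the degree}
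\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazhdan, Lampert and Polishchuk bounded the Schmidt rank of a form of degree $d$ by $d-1$ times the codimension
of the closure of its rational singular points, provided that the characteristic does not divide $d$.
We replace $d-1$ by $\lfloor d/2\rfloor$, in every characteristic, and show that for odd prime $d$ the constant
cannot be less than $d/3$. Over function fields we then bound the Schmidt rank by the codimension of the whole
singular locus, with a constant polynomial in $d$. The known constant was exponential.
We show that here the constant must in general be at least quadratic in $d$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\k$ is a field, $V$ is a finite-dimensional $\k$-vector space, and $f\in\k[V]_d$ is a form of degree $d\ge 2$.

\begin{definition}
(i) The {\it Schmidt rank}, or {\it strength}, $\rk^S(f)$ is the least $r$ such that $f$ lies in an ideal of $\k[V]$
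generated by $r$ forms of degrees between $1$ and $d-1$. We write $\rk^S_\k(f)$ when the field matters.

\noindent
(ii) Let $\Sing(f=0)\sub V$ be the subscheme defined by $f$ and its partial derivatives.
We write $c(f)$ for its codimension in $V$, and $c_\k(f)$ for the codimension of the Zariski closure of its $\k$-points.
\end{definition}

The rank goes back to Schmidt \cite{Schmidt}. Over an algebraically closed field, Ananyan and Hochster \cite{AH}
proved that it is bounded in terms of $d$ and $c(f)$. The main result of Kazhdan, Lampert and Polishchuk on this
question \cite[Theorem 1.4]{KLP} says that if $\ch(\k)\nmid d$, then
\begin{equation}\label{KLP-eq}
c(f)/2\le \rk^S(f)\le (d-1)\cdot c_\k(f).
\end{equation}
We improve the upper bound in two directions. First, we halve the constant and drop the assumption on the characteristic.

\begin{theorem}\label{half-thm}
(i) Over any field one has
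$$\rk^S(f)\le \lfloor d/2\rfloor\cdot c_\k(f).$$

\noindent
(ii) If $\k$ is algebraically closed, then
$$\rk^S(f)\le \Big\lceil \frac{d-1}{2}\cdot c(f)\Big\rceil .$$
\end{theorem}

The proof refines the Taylor expansion argument of \cite{KLP}. The additional point is that $f$ vanishes to second
order along its singular locus, so that only half of the Taylor coefficients are needed.

For a collection $\ov f=(f_1,\ldots,f_s)$ of forms of degree $d$, let $\rk^S(\ov f)$ be the least rank of a nontrivial
linear combination. Let $c'(\ov f)$ be the codimension of the locus where the Jacobi matrix has rank $<s$.

\begin{cor}\label{coll-cor}
Let $\k$ be algebraically closed.

\noindent
(i) If $\rk^S(f)>\lceil (d-1)(m+1)/2\rceil$, then the hypersurface $f=0$ satisfies Serre's condition $R_m$.

\noindent
(ii) If $\ch(\k)\nmid d$, then $\rk^S(\ov f)\le \lceil (d-1)(c'(\ov f)+s-1)/2\rceil$.
\end{cor}

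The second direction concerns fields that are not algebraically closed. There \eqref{KLP-eq} says nothing if the
singular locus has few rational points, and one wants a bound in terms of $c(f)$. A linear bound was conjectured by
Adiprasito, Kazhdan and Ziegler \cite{AKZ}. For infinite $\k$ of characteristic $0$ or $>d$, Baily and Lampert
\cite[Theorem 1.4]{BL} proved that
\begin{equation}\label{BL-eq}
\rk^S(f)\le (2^{d-1}-1)\binom{d}{\lfloor d/2\rfloor}(d-1)^{r+1}\cdot c(f).
\end{equation}
Here $r=\operatorname{trdeg}(\k/\mathbb Q)+1$ in characteristic $0$, and $r=\max(\operatorname{trdeg}(\k/\F_p),1)$ in characteristic $p$.
Chen and Ye removed the dependence on the field for perfect infinite fields \cite{CY1}, and proved the corresponding
statement for tensors over finite fields \cite{CY2}. All these arguments work with polylinear forms.
The constant in \eqref{BL-eq} grows like $4^d$, and we know of no earlier one that is subexponential in $d$.
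For function fields we obtain a polynomial constant, in every characteristic.

\begin{theorem}\label{ff-thm}
Put $e=d-1$ if $\ch(\k)\nmid d$, and $e=d$ otherwise.

\noindent
(i) If $\k$ has finite transcendence degree $i$ over an algebraically closed subfield, then
$$\rk^S(f)\le \lfloor d/2\rfloor\, e^{i}\cdot c(f).$$

\noindent
(ii) If $\k$ is infinite and has transcendence degree at most $i$ over $\F_p$, where $i\ge1$, then
$$\rk^S(f)\le \lfloor d/2\rfloor \binom{e+1}{2} e^{i}\cdot c(f).$$
\end{theorem}

For instance, over a global function field the constant is at most $d^3(d+1)/4$.
The proof avoids polarization. We show directly that a cone defined by forms of small degree has many rational
points (Proposition \ref{cone-prop}), and then apply Theorem \ref{half-thm}.

Next we ask how far these bounds are from the truth. Chen and Zhao \cite{CZ} proved that for a prime $p$ the
$p\times p$ determinant has Schmidt rank $p$. Since it has $c=4$, the constant in Theorem \ref{half-thm} is at
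least $p/4$ in degree $p$. We raise this to $p/3$, and give larger lower bounds in the setting of Theorem \ref{ff-thm}.

\begin{theorem}\label{lower-thm}
Let $p$ be a prime.

\noindent
(i) Let $p$ be odd and $\k$ infinite. Let $f=\det X_1+\ldots+\det X_m$, where the $X_j$ are generic symmetric
$p\times p$ matrices in disjoint sets of variables. Then
$$\rk^S(f)=pm,\qquad c(f)=c_\k(f)=3m.$$

\noindent
(ii) If $f$ is the reduced norm of a central division algebra of degree $p$ over $\k$, then $\rk^S(f)=p^2$ and $c(f)=4$.

\noindent
(iii) Let $\k=\k_0(t_1,\ldots,t_i)$, where $\k_0$ is algebraically closed of characteristic $p$, and let
$f=\sum_\alpha t^\alpha x_\alpha^p$, where $\alpha$ runs over $\{0,\ldots,p-1\}^i$. Then $\rk^S(f)=p^i$ and $c(f)=1$.
\end{theorem}

Thus for odd prime $d$ the best constant in Theorem \ref{half-thm} lies between $d/3$ and $(d-1)/2$, and for $d=3$
the theorem is sharp. Division algebras as in (ii) exist over every global field and over $\C(t_1,t_2)$.
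So over these fields no bound $\rk^S(f)\le C\cdot c(f)$ holds in prime degree $d$ with $C<d^2/4$. In particular,
$c_\k(f)$ cannot be replaced by $c(f)$ in Theorem \ref{half-thm}(i). Part (iii) shows that the exponent $i+1$ of $d$
in Theorem \ref{ff-thm}(i) cannot be lowered below $i$. Such inseparable examples are known to make the rank
unstable under field extensions; see \cite{BDS}.

Several questions remain open. We do not know whether $d/3$ is the true constant over algebraically closed fields.
We prove that it suffices when the Hessian vanishes along a largest component of the singular locus
(Proposition \ref{hess-prop}). We also do not know whether $\rk^S(f)\le Cd^2\cdot c(f)$ holds over all perfect fields.
We obtain no polynomial bound over finite fields or number fields; for number fields we only reduce $4^d$ to about
$2^d$ (Remark \ref{nf-rem}). Finally, we do not improve the bounds of \cite{KLP} for polylinear forms.

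\section{Rational singular points}

\subsection{Higher derivatives}

Fix a point $v\in V$. Let $\hat A$ be the ring of formal power series on $V$, with maximal ideal $\fm$.
We regard a polynomial $F$ as the element $y\mapsto F(v+y)$ of $\hat A$.
For $u\in\hat A$ we write $u^{(j)}\in\k[V]_j$ for its component of degree $j$. If $F$ is a form of degree $e$, then
\begin{equation}\label{top-eq}
F^{(e)}=F.
\end{equation}
The case $m=1$ of the next lemma, together with \eqref{top-eq}, is the mechanism behind \eqref{KLP-eq};
see \cite[Lemma 2.4]{KLP}.

\begin{lemma}\label{taylor-lem}
Let $g_1,\ldots,g_c\in\fm$ and $u\in (g_1,\ldots,g_c)^m$, where $m\ge1$. Then $u^{(e)}$ lies in the ideal of $\k[V]$
generated by the forms $g_a^{(j)}$ with $1\le a\le c$ and $1\le j\le e/m$.
\end{lemma}

\begin{proof}
The form $u^{(e)}$ is a sum of products $h^{(l)}g_{a_1}^{(j_1)}\cdots g_{a_m}^{(j_m)}$, with $h\in\hat A$, all $j_n\ge1$,
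and $l+j_1+\ldots+j_m=e$. In each product some $j_n$ is at most $e/m$.
\end{proof}

\begin{lemma}\label{square-lem}
Let $X\sub V$ be an irreducible closed subvariety of codimension $c$ which is smooth at the $\k$-point $v$.
Choose $g_1,\ldots,g_c\in I_X$ with linearly independent differentials at $v$.

\noindent
(i) Every polynomial vanishing on $X$ lies in $(g_1,\ldots,g_c)\hat A$.

\noindent
(ii) If $X\sub\Sing(f=0)$, then $f\in(g_1,\ldots,g_c)^2\hat A$.
\end{lemma}

\begin{proof}
The surjection $\hat A/(g_1,\ldots,g_c)\to\hat{\mathcal O}_{X,v}$ is a map of regular local rings of the same dimension,
hence an isomorphism. This gives (i).

For (ii), extend $g_1,\ldots,g_c$ to a system of formal coordinates. By (i), $f$ and its partial derivatives lie in
$(g_1,\ldots,g_c)$. By the chain rule so do the derivatives $\partial f/\partial g_a$.
Hence the expansion of $f$ has no terms of degree $0$ or $1$ in $g_1,\ldots,g_c$.
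\end{proof}

\subsection{Proof of Theorem \ref{half-thm}}\label{half-sec} \hfill

\medskip

\noindent
{\bf Step 1. An arbitrary field}.
Let $X$ be an irreducible component of codimension $c=c_\k(f)$ of the closure of the $\k$-points of $\Sing(f=0)$,
with its reduced structure. The $\k$-points are dense in $X$. So $X$ is geometrically reduced, and its smooth locus
is a dense open subset containing a $\k$-point $v$. By Lemma \ref{square-lem} we can write
\begin{equation}\label{square-eq}
f=\sum_{a,b=1}^c h_{ab}\,g_ag_b,\qquad h_{ab}\in\hat A.
\end{equation}
By \eqref{top-eq} and Lemma \ref{taylor-lem} with $m=2$, the form $f$ lies in the ideal generated by the
$c\lfloor d/2\rfloor$ forms $g_a^{(j)}$ with $1\le j\le d/2$. Their degrees are less than $d$, which proves (i).

\medskip

\noindent
{\bf Step 2. An algebraically closed field}.
Now $c=c(f)$. For odd $d$, part (ii) is part (i). Let $d=2n$, and take components of degree $d$ in \eqref{square-eq}.
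Modulo the $(n-1)c$ forms $g_a^{(j)}$ with $j<n$, we get
$$f\equiv q(g_1^{(n)},\ldots,g_c^{(n)}),\qquad\text{where } q(z)=\sum_{a,b}h_{ab}^{(0)}z_az_b .$$
Over an algebraically closed field of any characteristic, a quadratic form in $c$ variables vanishes on a subspace
of dimension $\lfloor c/2\rfloor$. So $q$ lies in an ideal generated by $\lceil c/2\rceil$ linear forms. Therefore
$$\rk^S(f)\le (n-1)c+\lceil c/2\rceil=\lceil (d-1)c/2\rceil. $$
This completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{coll-cor}]
(i) By Theorem \ref{half-thm}(ii) we have $c(f)\ge m+2$. So the singular locus has codimension at least $m+1$ in the hypersurface.

(ii) For $a\in\P^{s-1}$ put $f_a=\sum a_jf_j$. The variety of pairs $(a,x)$ with $df_a(x)=0$ maps onto the locus where the
Jacobi matrix has rank $<s$. Hence its fiber over some $a$ has codimension at most $c'(\ov f)+s-1$ in $V$.
By Euler's formula this fiber is $\Sing(f_a=0)$, and we apply Theorem \ref{half-thm}(ii) to $f_a$.
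\end{proof}

\subsection{The rank of the Hessian}

The gap between $d/3$ and $(d-1)/2$ comes only from the quadratic part of the singularity.

\begin{prop}\label{hess-prop}
Let $\k$ be algebraically closed with $\ch(\k)\ne2$. Let $X$ be a component of $\Sing(f=0)$ of codimension $c$, and let
$\rho$ be the rank of the Hessian of $f$ at a general point of $X$. Then
$$\rk^S(f)\le \lceil (d-1)\rho/2\rceil+\lfloor d/3\rfloor\cdot(c-\rho).$$
\end{prop}

\begin{proof}
Choose a smooth point $v\in X$ where the Hessian has rank $\rho$, and write \eqref{square-eq} with a symmetric matrix $h=(h_{ab})$.
Put $J=(g_1,\ldots,g_c)\hat A$. Modulo $J$ the Hessian equals $2\sum h_{ab}\,dg_a\,dg_b$.
So $h$ has rank $\rho$ modulo $\fm$, and its minors of size $\rho+1$ lie in $J$.

After an invertible $\hat A$-linear change of the $g_a$, we may assume that $h$ is block diagonal, with an invertible first
block of size $\rho$. The entries of the second block then lie in $J$. Thus
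$$f=u_1+u_2,\qquad u_1\in(g_1,\ldots,g_\rho)^2,\quad u_2\in J^3.$$
The argument of Section \ref{half-sec} puts $u_1^{(d)}$ in an ideal generated by $\lceil (d-1)\rho/2\rceil$ forms of degree
at most $d/2$. These include all $g_a^{(j)}$ with $a\le\rho$ and $j<d/2$.
By Lemma \ref{taylor-lem} with $m=3$, the ideal also contains $u_2^{(d)}$ once we add the $g_a^{(j)}$ with $a>\rho$ and $j\le d/3$.
\end{proof}

\section{Rational points on cones}

\subsection{Comparing two codimensions}

Let $I$ be a finite set of forms of positive degree on $V$, and let $Z(I)\sub V$ be their zero locus.
We write $c(I)$ for the codimension of $Z(I)$, and $c_\k(I)$ for the codimension of the closure of its $\k$-points.
For an infinite field $\k$ and $e\ge1$, let $\alpha_e(\k)\in[1,\infty]$ be the least number such that
$$c_\k(I)\le \alpha_e(\k)\cdot c(I)$$
for all $V$ and all $I$ consisting of forms of degree at most $e$. Clearly $\alpha_e(\k)=1$ if $\k$ is algebraically closed.

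\begin{prop}\label{cone-prop}
Let $\k$ be an infinite field.

\noindent
(i) If $L/\k$ is a finite separable extension, then $\alpha_e(L)\le\alpha_e(\k)$.

\noindent
(ii) One has $\alpha_e(\k(t))\le e\cdot\alpha_e(\k)$.

\noindent
(iii) For every finite field $\F_q$ one has $\alpha_e(\F_q(t))\le e\binom{e+1}{2}$.
\end{prop}

This is a version of the theorems of Tsen and Lang \cite{Lang} in which the codimension takes the place of the number of equations.
For polylinear equations, Baily and Lampert proved a comparison of this kind in \cite[Theorem 2.5]{BL}, by a scaling
inequality that uses polylinearity. The Weil restriction argument for (i) and the use of split primes in (iii) are
taken from \cite[Section 4]{BL}.

\subsection{Polynomial points and split primes}

For $l\ge1$ let $V_l\sub V\ot\k[t]$ be the space of vectors whose coordinates are polynomials of degree $<l$.
An element of $V_l\ot\ov\k$ is in particular a point of $V$ over $\ov\k(t)$.

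\begin{lemma}\label{count-lem}
Let $\k$ be any field, and let $Y\sub V\ot\k(t)$ be a closed subvariety of dimension $n$. There are constants $b$ and $C$
with the following property. For every $l$ there is a linear map $V_l\to\k^{n(l+b)}$, each of whose fibers over $\ov\k$
contains at most $C$ points of $Y$.
\end{lemma}

\begin{proof}
Since $\k(t)$ is infinite, Noether normalization gives a $\k(t)$-linear map $V\ot\k(t)\to\k(t)^n$ which is finite on $Y$.
Its geometric fibers on $Y$ have at most $C$ points, for some $C$.
After scaling, its matrix has entries in $\k[t]$, of degree at most $b$, say.
It then sends $V_l$ to $n$-tuples of polynomials of degree $<l+b$.
\end{proof}

\begin{lemma}\label{prime-lem}
Let $A=\F_q[t]$, and let $B$ be a finitely generated $A$-subalgebra of the algebraic closure of $\F_q(t)$.
For infinitely many maximal ideals $\fp\sub A$, the map $A\to A/\fp$ extends to a ring homomorphism $B\to A/\fp$.
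\end{lemma}

\begin{proof}
Choose a power $Q$ of the characteristic such that the $Q$th powers of the generators of $B$ are separable over $\F_q(t)$.
By the primitive element theorem, the $Q$th powers of all elements of $B$ lie in a subring of the form
$B_0=A[1/a][X]/(P)$, where $0\ne a\in A$ and $P\in A[X]$ is monic of positive degree.
If $a\notin\fp$ and $P$ has a root modulo $\fp$, then $A\to A/\fp$ extends to $\phi:B_0\to A/\fp$.
As $A/\fp$ is perfect, $x\mapsto\phi(x^Q)^{1/Q}$ is the required extension to $B$.

It remains to see that $P$ has a root modulo infinitely many $\fp$. This is clear if $P(0)=0$.
Otherwise, given finitely many primes, let $w\in A$ be a multiple of their product of large degree.
Then $P(P(0)w)/P(0)$ is a nonconstant element of $A$ congruent to $1$ modulo $w$, and any of its prime factors is new.
\end{proof}

\subsection{Proof of Proposition \ref{cone-prop}} \hfill

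\medskip

\noindent
{\bf Step 1. Separable extensions}.
Let $m=[L:\k]$, and let $I$ be a set of forms on an $L$-vector space $W$. Regard $W$ as a $\k$-vector space.
Expanding the forms in a basis of $L$ gives a set $I'$ of forms over $\k$ of the same degrees, whose $\k$-zeros are the $L$-zeros of $I$.
Over $\ov\k$, the variety $Z(I')$ is the product of the $m$ conjugates of $Z(I)$, so $c(I')=m\cdot c(I)$.
Its $\k$-points lie in the product of the conjugates of the closure of $Z(I)(L)$, so $c_\k(I')\ge m\cdot c_L(I)$.
This proves (i).

\medskip

\noindent
{\bf Step 2. Notation for (ii) and (iii)}.
Let $K=\k(t)$, where $\k=\F_q$ in (iii). Let $I$ be a set of forms of degree at most $e$ on $V\ot K$.
Put $N=\dim V$ and $c=c(I)$. Let $Y$ be the closure of $Z(I)(K)$ and $n=\dim Y$, so that $c_K(I)=N-n$.
We may assume that the coefficients of the forms lie in $\k[t]$ and have degree at most $h$. Then
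\begin{equation}\label{degree-eq}
\deg_t F(x)\le e(l-1)+h\qquad\text{for } F\in I,\ x\in V_l\ot\ov\k.
\end{equation}

\medskip

\noindent
{\bf Step 3. An infinite field of constants}.
We may assume that $\alpha_e(\k)$ is finite.
Let $I_l$ be the set of coefficients of the powers of $t$ in $F(x)$, for $F\in I$.
These are forms of degree at most $e$ on $V_l$.

Put $M=e(l-1)+h+1$. For all but finitely many $\tau\in\ov\k$, the zero locus of $I|_{t=\tau}$ has codimension $c$.
Choose distinct such values $\tau_1,\ldots,\tau_M$, and for each $j$ an irreducible component $Z_j$ of codimension $c$ of this zero locus.
Each set $\{x\in V_l\ot\ov\k \mid x(\tau_j)\in Z_j\}$ is an irreducible cone of codimension $c$.
All these cones contain the origin, so their intersection has codimension at most $cM$.
By \eqref{degree-eq} the intersection lies in $Z(I_l)$. Hence $c(I_l)\le cM$.

It follows that the closure $\Sigma$ of the $\k$-points of $Z(I_l)$ has dimension at least $Nl-\alpha_e(\k)cM$.
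Every $\k$-point of $Z(I_l)$ lies on $Y$. Lying on $Y$ is a closed condition on $V_l$, so every $\ov\k$-point of $\Sigma$ lies on $Y$.
Lemma \ref{count-lem} now gives
$$Nl-\alpha_e(\k)cM\le\dim\Sigma\le n(l+b).$$
Dividing by $l$ and letting $l\to\infty$, we get $N-n\le e\,\alpha_e(\k)\,c$. This proves (ii).

\medskip

\noindent
{\bf Step 4. A finite field of constants}.
Here we first pass to a few equations. Over $\ov K$, choose a smooth point of a reduced component of $Z(I)$ of codimension $c$.
By \eqref{top-eq} and Lemmas \ref{square-lem}(i) and \ref{taylor-lem}, there are $c$ forms of each degree $1,\ldots,e$
generating an ideal that contains $I$. Call them $G_1,\ldots,G_{ce}$. Their degrees add up to $D=\binom{e+1}{2}c$.

Write $F=\sum_s H_{F,s}G_s$ for each $F\in I$. Let $B$ be the algebra generated over $A=\F_q[t]$ by the coefficients of
all the $G_s$ and $H_{F,s}$. For each prime $\fp$ given by Lemma \ref{prime-lem}, we get forms $G_{s,\fp}$ over $A/\fp$
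generating an ideal that contains the reduction of $I$.

Choose finitely many distinct such primes, of total degree $M$; we can make $M$ as large as we like.
Let $l$ be the largest integer with $e(l-1)+h<M$. For the chosen primes, impose on $x\in V_l$ the conditions
$$G_{s,\fp}(x \bmod\fp)=0,\qquad s=1,\ldots,ce.$$
In a basis of $A/\fp$ over $\F_q$, each condition becomes $\deg\fp$ equations of degree $\deg G_s$ in the $Nl$ coordinates of $x$.
The degrees of all these equations add up to at most $DM$, and $x=0$ is a solution.

Warning's theorem \cite{Warning} says that if a system of equations over $\F_q$ in $\nu$ variables has a solution, and the degrees
add up to $\delta$, then it has at least $q^{\nu-\delta}$ solutions. So our system has at least $q^{Nl-DM}$ solutions.
For each solution $x$ and each $F\in I$, the polynomial $F(x)$ is divisible by all the chosen primes. It vanishes by \eqref{degree-eq}.
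Thus every solution lies on $Y$, and Lemma \ref{count-lem} gives
$$q^{Nl-DM}\le C\,q^{n(l+b)}.$$
As $M\to\infty$ we have $M/l\to e$. Hence $N-n\le eD$, which proves (iii). \qed

\subsection{Proof of Theorem \ref{ff-thm}}

The scheme $\Sing(f=0)$ is defined by forms of degree at most $e$, since $f$ itself is redundant when $\ch(\k)\nmid d$.
So for every infinite subfield $K\sub\k$ containing the coefficients of $f$, Theorem \ref{half-thm}(i) gives
\begin{equation}\label{combine-eq}
\rk^S_\k(f)\le\rk^S_K(f)\le\lfloor d/2\rfloor\, c_K(f)\le\lfloor d/2\rfloor\,\alpha_e(K)\, c(f).
\end{equation}

(i) Let $\k_0$ be the algebraically closed subfield, and let $K$ be generated over $\k_0$ by the coefficients of $f$.
Since $\k_0$ is perfect, $K$ is a finite separable extension of a field $\k_0(t_1,\ldots,t_j)$ with $j\le i$.
Proposition \ref{cone-prop} gives $\alpha_e(K)\le e^i$, and we conclude by \eqref{combine-eq}.

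(ii) As $\k$ is infinite, a decomposition of $f$ over $\k(t)$ specializes to one over $\k$.
So if $\k$ is algebraic over $\F_p$, we may replace it by $\k(t)$.
Let $K$ be generated over $\F_p$ by the coefficients of $f$ and one transcendental element.
It is a finite separable extension of a field $\F_p(t_1,\ldots,t_j)$ with $1\le j\le i$.
Proposition \ref{cone-prop} gives $\alpha_e(K)\le\binom{e+1}{2}e^i$, and we conclude as before. \qed

\begin{remark}\label{nf-rem}
Over a number field no such argument can work: $x_1^2+\ldots+x_N^2$ shows that $\alpha_2(\mathbb Q)=\infty$.
One can still remove one exponential factor from \eqref{BL-eq}.

Let $\k$ be a number field and $P$ the polarization of $f$. Let $I$ be the set of polylinear forms on $V^{d-1}$
given by the coordinates of $P(x_1,\ldots,x_{d-1},\cdot)$.
Apply Lemmas \ref{square-lem}(i) and \ref{taylor-lem} at a smooth $\k$-point of a largest component of the closure of $Z(I)(\k)$.
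They put $I$ in an ideal generated by $(d-1)c_\k(I)$ forms of degree $<d$.
Restricting to the diagonal and using Euler's formula, we get $\rk^S(f)\le(d-1)c_\k(I)$.

By \cite[Theorem 2.5]{BL} we have $c_\k(I)\le(d-1)c(I)$. Moreover $c(I)\le\binom{d}{\lfloor d/2\rfloor}\rk^S_{\ov\k}(f)$;
see \cite[Section 3.1]{BL}. With Theorem \ref{half-thm}(ii) this gives
$$\rk^S(f)\le (d-1)^2\binom{d}{\lfloor d/2\rfloor}\Big\lceil\frac{d-1}{2}\cdot c(f)\Big\rceil .$$
\end{remark}

\section{Lower bounds}

\subsection{Anisotropic forms}

Fix a prime $p$. We call a form of degree $p$ over a field $K$ {\it $p$-anisotropic} if it has no nontrivial zero over
any finite extension of $K$ of degree prime to $p$.
The next lemma rests on a classical consequence of B\'ezout's theorem (see \cite[Chapter 4]{Pfister}).
It is an arithmetic counterpart of the Chern class argument of \cite{CZ}.

\begin{lemma}\label{index-lem}
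A $p$-anisotropic form $F$ in $N$ variables has $\rk^S_K(F)=N$.
\end{lemma}

\begin{proof}
The variables generate an ideal containing $F$, so $\rk^S_K(F)\le N$.
Suppose that $F\in(g_1,\ldots,g_{N-1})$, where each $g_j$ is zero or a form of positive degree $<p$.
We construct integral closed subschemes $\P^{N-1}_K=Z_0\supset Z_1\supset\ldots\supset Z_{N-1}$,
such that $Z_j$ has codimension $j$, has degree prime to $p$, and lies in $g_j=0$.

If $g_j$ does not vanish on $Z_{j-1}$, intersect $Z_{j-1}$ with $g_j=0$.
Otherwise intersect it with a coordinate hyperplane that does not contain it.
By B\'ezout's theorem the resulting cycle has degree prime to $p$. So one of its components does too, and we take it as $Z_j$.
In the end $Z_{N-1}$ is a closed point of degree prime to $p$ on $F=0$, a contradiction.
\end{proof}

We can add such forms by the usual valuation argument of Springer.

\begin{lemma}\label{sum-lem}
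Let $p$ be odd, and let $F$ and $G$ be $p$-anisotropic over $K$. Then $F(x)+t^2G(y)$ is $p$-anisotropic over $K((t))$.
\end{lemma}

\begin{proof}
Let $K'/K((t))$ be a finite extension of degree prime to $p$, with normalized valuation $\nu$.
As $K((t))$ is complete, this degree is the product of $\nu(t)$ and the residue degree. So both are prime to $p$.
In particular, $F$ and $G$ have no nontrivial zeros over the residue field of $K'$.
Hence $\nu(F(x))=p\min_j\nu(x_j)$ for every $x\ne0$ over $K'$, and similarly for $G$.
Since $\nu(t^2)$ is prime to $p$, the terms $F(x)$ and $t^2G(y)$ cannot cancel.
\end{proof}

\subsection{Proof of Theorem \ref{lower-thm}} \hfill

\medskip

\noindent
{\bf Step 1. The singular locus in (i)}.
The partial derivatives of the determinant of a symmetric matrix $X$ are its diagonal cofactors and twice its other cofactors.
They all vanish if $X$ has corank at least $2$.
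If $X$ has corank $1$, its adjugate is symmetric of rank $1$, and so has a nonzero diagonal entry.
If $X$ is invertible, they can all vanish only if $\ch(\k)=2$ and the adjugate is alternating.
This is impossible for an invertible matrix of odd size.

Thus $\Sing(f=0)$ is the locus where every $X_j$ has corank at least $2$.
A symmetric matrix of rank $r$ has an invertible principal submatrix of size $r$, and the corresponding Schur complement vanishes.
So the symmetric matrices of corank $s$ are covered by subvarieties of codimension $s(s+1)/2$,
each isomorphic over $\k$ to an open subset of an affine space. As $\k$ is infinite, $c(f)=c_\k(f)=3m$.

\medskip

\noindent
{\bf Step 2. The rank in (i)}.
Expanding each determinant along a row gives $\rk^S(f)\le pm$.
The rank does not increase under field extensions or linear substitutions.
So it is enough to obtain from $f$, by these operations, a $p$-anisotropic form in $pm$ variables.

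Let $E=\k(s)$ and $L=E[y]/(y^p-y-s)$. This is a separable field extension of degree $p$.
It stays a field after any extension of $E$ of degree prime to $p$, so its norm form $\Nm$ is $p$-anisotropic.
By Lemma \ref{sum-lem} and induction, the form
$$F=\Nm(x_1)+t_2^2\Nm(x_2)+\ldots+t_m^2\Nm(x_m)$$
is $p$-anisotropic over $E((t_2))\cdots((t_m))$.
At each stage of the induction $\Nm$ is still $p$-anisotropic, being a restriction of the form obtained so far.

Choose a basis $\omega_1,\ldots,\omega_p$ of $L$ over $E$. The symmetric matrix $T(x)=(\Tr(x\omega_a\omega_b))_{a,b}$ depends linearly on $x$.
It is the product of $T(1)$ and the matrix of multiplication by $x$.
So $\det T(x)=\delta\Nm(x)$, where $\delta=\det T(1)$ is nonzero by separability.
Put $t_1=1$ and $D_j=\operatorname{diag}(t_j,1,\ldots,1)$. The substitution $X_j=D_jT(x_j)D_j$ turns $f$ into $\delta F$.
Lemma \ref{index-lem} gives $\rk^S(f)\ge pm$.

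\medskip

\noindent
{\bf Step 3. Parts (ii) and (iii)}.
A central division algebra of degree $p$ stays a division algebra after any extension of degree prime to $p$.
So its reduced norm is a $p$-anisotropic form in $p^2$ variables.
Over $\ov\k$ it becomes the $p\times p$ determinant, whose singular locus consists of the matrices of corank at least $2$ and has codimension $4$.
With Lemma \ref{index-lem} this proves (ii).

In (iii) all partial derivatives of $f$ vanish, so $c(f)=1$.
An extension $K'/\k$ of degree prime to $p$ is separable. So the monomials $t^\alpha$, which are linearly independent over $\k^p$,
remain linearly independent over $(K')^p$. Thus $f$ is $p$-anisotropic, and $\rk^S(f)=p^i$ by Lemma \ref{index-lem}. \qed

\begin{thebibliography}{99}

\bibitem{AKZ} K.~Adiprasito, D.~Kazhdan, T.~Ziegler, {\it On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

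\bibitem{AH} T.~Ananyan, M.~Hochster, {\it Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

\bibitem{BL} B.~Baily, A.~Lampert, {\it Strength is bounded linearly by Birch rank}, arXiv:2410.00248.

\bibitem{BDS} A.~Bik, J.~Draisma, A.~Snowden, {\it The geometry of polynomial representations in positive characteristic}, arXiv:2406.07415.

\bibitem{CY1} Q.~Chen, K.~Ye, {\it Geometry of multilinear varieties over infinite fields and its applications}, arXiv:2605.04859.

\bibitem{CY2} Q.~Chen, K.~Ye, {\it Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem{CZ} Q.~Chen, Y.~Zhao, {\it Lower bounds on the strength of the determinant}, arXiv:2607.21015.

\bibitem{KLP} D.~Kazhdan, A.~Lampert, A.~Polishchuk, {\it Schmidt rank and singularities}, arXiv:2104.10198.

\bibitem{Lang} S.~Lang, {\it On quasi algebraic closure}, Ann. of Math. 55 (1952), 373--390.

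\bibitem{Pfister} A.~Pfister, {\it Quadratic forms with applications to algebraic geometry and topology}, London Math. Soc. Lecture Note Ser. 217, Cambridge University Press, 1995.

\bibitem{Schmidt} W.~M.~Schmidt, {\it The density of integer points on homogeneous varieties}, Acta Math. 154 (1985), 243--296.

\bibitem{Warning} E.~Warning, {\it Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg 11 (1935), 76--83.

\end{thebibliography}

\end{document}
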